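\documentclass[a4paper,10pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\G}{\Gamma}
\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Pra}{\mathrm{Pr}^{\leq\alpha}}
\newcommand{\PrF}{\mathrm{Pr}_F}

\title{The trivial zero of the symmetric square $p$-adic $L$-function via limits of Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

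\begin{document}
\maketitle

Let $f$ be a newform of weight $k_0\geq 2$ and trivial Nebentypus, whose level is squarefree and divisible by an odd prime $p$. We give a short proof of Rosso's formula for the derivative of the $p$-adic $L$-function of $\Sym(f)$ at its trivial zero $s=k_0-1$, a case of a conjecture of Benois.\\
Near this zero we obtain the two-variable $p$-adic $L$-function as a limit of explicit finite sums of Kubota--Leopoldt functions. Neither nearly overconvergent forms nor admissible measures are needed, and the level may be odd.

\tableofcontents

\section{Introduction}
This paper gives a simpler proof of the main theorem of \cite{Ros}. We first recall the conjecture it concerns. Throughout, $p$ is an odd prime and an isomorphism $\C\cong\C_p$ is fixed.

Let $V$ be the $p$-adic realization of a motive which is critical at $0$ and semistable at $p$. To $V$ and a regular submodule one expects to attach a $p$-adic $L$-function with $L_p(0,V)=E\cdot L(0,V)/\Omega$, where $\Omega$ is a period and $E$ is a product of Euler-type factors. Under hypotheses which are part of the conjecture, Benois \cite{Ben11}, extending work of Greenberg, defines an invariant $\Ll$ and predicts the following.

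\begin{conj}\label{conj}
Suppose that exactly one factor of $E$ vanishes, and let $E^*$ be the product of the others. Then $\Ll\neq0$ and $L_p'(0,V)=\Ll\cdot E^*\cdot L(0,V)/\Omega$.
\end{conj}

Let $N$ be squarefree and prime to $p$, and let $f$ be a newform of weight $k_0\geq2$ for $\G_0(Np)$. Then $k_0$ is even and $a_p(f)^2=p^{k_0-2}$. We put
\[
\alpha=k_0/2-1,\qquad s_0=k_0-1,
\]
so that the integer $\alpha$ is the slope of $f$. Our representation is $\Sym(\rho_f)$, at the critical point $s_0$.

Let $w$ be $2(p-1)$ times a large power of $p$. To \emph{shrink} will mean to multiply $w$ by a further power of $p$. Let $\U$ be the disc $|k-k_0|_p\leq|w|_p$, and let $\D$ be the polydisc of pairs $(k,s)$ with
\begin{equation}\label{coord}
s=s_0+wX_1,\qquad k=k_0+w(X_1+X_2),\qquad |X_1|_p,\ |X_2|_p\leq1 .
\end{equation}
A point of $\D$ is \emph{classical} if $X_1,X_2\in\Z_{\geq0}$, and a weight is classical if it lies in $k_0+w\Z_{\geq0}$. Let $F=(f_k)_{k\in\U}$ be the Coleman family through $f$, let $\lambda(k)$ be its $U_p$-eigenvalue, and for classical $k$ let $f_k^\circ$ be the newform attached to $f_k$. At a classical point we set $E_1(k,s)=1-\lambda(k)^{-2}p^{s-1}$ and, if $k>k_0$,
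\begin{align*}
E_2(k,s)&=(1-p^{k-1-s})(1-\lambda(k)^{-2}p^{2k-2-s}),\\
S(k)&=(1-\lambda(k)^{-2}p^{k-1})(1-\lambda(k)^{-2}p^{k-2}).
\end{align*}
For $k=k_0$ we set $E_2=1$ and $S=-1$. The normalized special value is
\[
\Lambda(k,s)=\frac{\G(s)\,L(s,\Sym(f_k^\circ))}{2^{k-2}(2\pi)^s\,S(k)\,\langle f_k^\circ,f_k^\circ\rangle},
\]
where the $L$-function is the primitive one and the Petersson norm is taken at the level of $f_k^\circ$.

\begin{theo}\label{Tinterp}
After shrinking, there are unique analytic functions $L_p$ on $\D$ and $L_p^*$ on $\U$ such that, at all classical points,
\[
L_p(k,s)=E_1(k,s)E_2(k,s)\Lambda(k,s),\qquad L_p^*(k)=E_2(k,s_0)\Lambda(k,s_0).
\]
\end{theo}

As in \cite{Ros}, the $p$-adic $L$-function of $\Sym(f)$ is defined by specialization: $L_p(s,\Sym(f))=L_p(k_0,s)$. It vanishes at $s_0$ because $E_1(k_0,s_0)=0$. Write $\Ll(f)$ for the corresponding invariant of Benois.

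\begin{theo}\label{Tmain}
Let $f$ be a newform of weight $k_0\geq2$, trivial Nebentypus and conductor $Np$, with $N$ squarefree and prime to $p$. Then
\[
\frac{d}{ds}L_p(s,\Sym(f))\Big|_{s=k_0-1}=\Ll(f)\,\Lambda(k_0,k_0-1).
\]
In other words, Conjecture \ref{conj} holds for $\Sym(f)$, apart from the non-vanishing of $\Ll(f)$.
\end{theo}

For even $N$ this is \cite[Theorem 1.3]{Ros}. The function of \cite{Ros} is defined on a larger domain and also interpolates ramified twists. We do not reconstruct this extension, on which the derivative does not depend. In Section \ref{Scomp} we check that on $\D$ the two functions differ only by an elementary unit.

Greenberg and Tilouine treated weight $2$ in unpublished work. Rosso removed the parity condition on $N$ in \cite{Ros2} by means of Siegel Eisenstein series; in positive slope that proof still relies on the two-variable function of \cite{Ros}. There are other proofs by Dasgupta \cite{Das} and by Barrera Salazar, Graham and Williams \cite{BGW}. They assume ordinarity, which here means $k_0=2$.

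Like Rosso, we pass from Theorem \ref{Tinterp} to Theorem \ref{Tmain} by the argument of Greenberg and Stevens \cite{GS}, which takes a few lines. The difficulty is Theorem \ref{Tinterp}: in positive slope, the projection onto $f_k$ is not continuous for the $q$-expansion norm. In \cite{Ros} this is handled with families of nearly overconvergent forms, their overconvergent projection, and admissible measures with values in them. We replace these by two observations about classical forms.
\begin{itemize}
\item The coefficient of $f_k$ in a form of level $N$ can be computed from its Fourier coefficients of index $dp^n$, for $d$ in a fixed finite set. The error is exponentially small in $n$ and only \emph{polynomial in $k$} (Proposition \ref{Papprox}).
\item A polynomial loss is harmless in a Mahler expansion, so these approximations converge as analytic functions (Lemma \ref{Lmahler}).
\end{itemize}
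In particular, we never have to show that our family of kernels is overconvergent in any sense.

The kernel we use is due, in level one, to Cohen \cite{Coh} and Zagier \cite{Zag}; we compute it as one computes a Jacobi Eisenstein series \cite[\S2]{EZ}. Guerzhoy \cite{Gue1,Gue2} already used Jacobi forms to interpolate symmetric square values. The idea that a high power of $U_p$ suppresses the terms of high degree in such a kernel appears in \cite{BS,Pan,Ros}. Approximation by forms of level prime to $p$ and large weight, and the use of $U_p$ to control them, go back to Serre \cite{Ser73}. Lemma \ref{Lmahler} is a variation on Amice's criterion for local analyticity \cite{Ami}.

\section{A kernel for the symmetric square $L$-function}
In this section we write down a holomorphic modular form whose Petersson product with an eigenform is a critical value of its symmetric square. We put $e(z)=e^{2\pi iz}$, $q=e(z)$ and $z=x+iy$, and we write $M_k(M)\supset S_k(M)$ for the forms and cusp forms on $\G_0(M)$. A superscript $M$ on an $L$-function means that the Euler factors at primes dividing $M$ are removed. The letter $C$ denotes a positive constant, not always the same.

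\subsection{Definition of the kernel}
For $\Delta=t^2-4m$, let $n_\Delta(b)$ be the number of roots of $X^2+tX+m$ modulo $b$, and put
\[
L^M(u,\Delta)=\frac{\zeta^M(2u)}{\zeta^M(u)}\sum_{(b,M)=1}n_\Delta(b)b^{-u}.
\]
This Euler product is evaluated in \cite[Proposition 3]{Zag}. One has $L^M(u,0)=\zeta^M(2u-1)$. If $\Delta=Dr^2\neq0$, with $D$ a fundamental discriminant or $1$, then
\begin{equation}\label{zag}
L^M(u,\Delta)=L^M(u,\chi_D)\sum_{ab\mid r,\ (ab,M)=1}\mu(a)\chi_D(a)a^{-u}b^{1-2u}.
\end{equation}
For $k$ even and $s=2\nu+1$ with $1\leq s\leq k-1$, we define
\begin{align}
\beta_j(k,s)&=(-1)^j\binom{2j}{j}\binom{s-1}{2j}\binom{k-2}{j}^{-1},\notag\\
\Phi^M_{k,s}&=\sum_{m\geq0}q^m\sum_{t^2\leq4m}\ \sum_{j=0}^{\nu}\beta_j(k,s)\,t^{s-1-2j}m^j\,L^M(s-k+1,t^2-4m).\label{Phi}
\end{align}

\subsection{The integral expression}
Let $\langle h,g\rangle=\int_{\G_0(M)\backslash\mathcal H}h\bar g\,y^{k-2}dx\,dy$. For $g\in S_k(M)$ we set
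\[
[h,g]=\langle h,\,g^c|_kW_M\rangle,\qquad g^c=\sum\overline{a_n(g)}q^n,\qquad W_M=\left(\begin{smallmatrix}0&-1\\M&0\end{smallmatrix}\right).
\]
This pairing is bilinear, and all the operators $T_\ell$ and $U_\ell$ are self-adjoint for it. If $g$ is a normalized eigenform for all of them, we put
\[
D(s,g)=\zeta^M(2s-2k+2)\sum_{n\geq1}a_{n^2}(g)n^{-s}.
\]
Its Euler factor is that of the symmetric square at $\ell\nmid M$, and is $(1-a_\ell(g)^2\ell^{-s})^{-1}$ at $\ell\mid M$. For a newform of squarefree level $M$ it is therefore the primitive function $L(s,\Sym(g))$.

\begin{prop}\label{Pkernel}
Let $k$ and $s$ be as above, with $s<k-1$ if $M=1$. Then $\Phi^M_{k,s}\in M_k(M)$, and for $g$ as above
\[
[\Phi^M_{k,s},g]=(-1)^{(k+s-1)/2}M^{1-k/2}a_M(g)\,\frac{\G(s)D(s,g)}{2^{k-2}(2\pi)^s}.
\]
\end{prop}

\begin{proof}
At first let $s$ be complex with large real part. Put $u=s-k+1$, $A=(s+1)/2$, $B=s/2+1-k$ and $\theta=\sum_{n\in\Z}q^{n^2}$. Consider the Poincar\'e series
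\[
\K(z,s)=\zeta^M(2u)\sum_\gamma(\theta y^B)|_k\gamma,
\]
where $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ runs over the classes in $\pm\left(\begin{smallmatrix}1&\Z\\0&1\end{smallmatrix}\right)\backslash\mathrm{SL}_2(\Z)$ with $(c,M)=1$.

\emph{Unfolding.} These classes form the $\G_0(M)$-orbit of $W_1$. The cusp $0$ has width $M$, and $g^c|_kW_MW_1^{-1}=M^{-k/2}g^c(z/M)$. As $a_{Mn^2}(g)=a_M(g)a_{n^2}(g)$, we find
\begin{equation}\label{unfold}
\begin{split}
[\K,g]&=\zeta^M(2u)M^{-k/2}\int_0^\infty\!\!\int_0^M\theta(z)\overline{g^c(z/M)}\,y^{s/2-1}dx\,dy\\
&=2M^{1-k/2}a_M(g)(4\pi)^{-s/2}\G(s/2)D(s,g).
\end{split}
\end{equation}

\emph{Fourier expansion.} The class with $c=0$ occurs only for $M=1$. It contributes $\zeta(2u)\theta y^B$, which vanishes at the integers $s<k-1$, so we omit it. For $c>0$ put $\tau=z+d/c$, so that $\gamma z=a/c-1/(c^2\tau)$. Poisson summation gives
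\[
\theta(\gamma z)=(-i\tau/2)^{1/2}\sum_{t\in\Z}e(t^2\tau/4)\sum_{n\bmod c}e\Big(\frac{an^2+tn}{c}\Big).
\]
Moreover $(c\tau)^{-k}|c\tau|^{-2B}(-i\tau)^{1/2}=(-1)^{k/2}c^{-u-1}(-i\tau)^{-A}(i\bar\tau)^{-B}$. We apply Poisson summation again, to the sum over $d$ in a fixed class modulo $c$. With $\xi=m-t^2/4$ this yields
\begin{equation}\label{fourier}
\K(z,s)=\frac{(-1)^{k/2}}{\sqrt2}\sum_{m,t\in\Z}Z(t,m)\,q^{t^2/4}\,y^BI(\xi,y)e(\xi x),
\end{equation}
where
\begin{align*}
I(\xi,y)&=\int_\R(y-ix)^{-A}(y+ix)^{-B}e(-\xi x)\,dx,\\
Z(t,m)&=\zeta^M(2u)\sum_{(c,M)=1}c^{-u-1}\sum_{d\in(\Z/c)^\times}\ \sum_{n\bmod c}e\Big(\frac{d^{-1}n^2+tn+md}{c}\Big).
\end{align*}
After the substitution $n\mapsto dn$, the sum over $d$ is a Ramanujan sum at $n^2+tn+m$. The inner double sum is thus $c\sum_{b\mid c}\mu(c/b)n_\Delta(b)$, and $Z(t,m)=L^M(u,t^2-4m)$.

The integral $I$ is classical \cite[\S7.2]{Miy}. For $\xi\geq0$, $\mathrm{Re}\,B>0$ and $\mathrm{Re}(A+B)>1$,
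\begin{equation}\label{whit}
I(\xi,y)=\frac{(2\pi)^{A+B}}{\G(A)\G(B)}e^{-2\pi\xi y}\int_0^\infty(\eta+\xi)^{A-1}\eta^{B-1}e^{-4\pi y\eta}\,d\eta .
\end{equation}
For $\xi=0$ the only poles are those of $\G(A+B-1)=\G(u-1/2)$. For $0\neq\xi\in\frac14\Z$, $I$ is entire in $(A,B)$ and is locally uniformly bounded by $C(1+|\xi|)^C(y^C+y^{-C})e^{-2\pi|\xi|y}$. By \eqref{zag}, $Z(t,m)$ grows polynomially in $(t,m)$. So \eqref{fourier} continues $\K$ meromorphically in $s$, without poles at the integers $s\leq k-1$, and with a bound $C(y^C+y^{-C})$. Modularity and \eqref{unfold} persist under this continuation.

\emph{Specialization.} Now let $s=2\nu+1$ be as in the statement, so that $u\leq0$ is even. The terms with $t^2>4m$ vanish by \eqref{zag}. Indeed, $L(u,\chi)=0$ for $\chi$ even, except when $u=0$ and $\chi=1$, and in that case $M>1$ and $\zeta^M(0)=0$.

Put $Y=1/(4\pi y)$, and let $\delta_\kappa=\frac1{2\pi i}\frac{\partial}{\partial z}-\kappa Y$ be the Maass--Shimura operator. With $(b)_j=b(b+1)\cdots(b+j-1)$, its iterates satisfy
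\begin{equation}\label{delta}
\delta_\kappa^\nu q^\xi=\sum_{j=0}^\nu\binom\nu j(1-\kappa-\nu)_j\,\xi^{\nu-j}Y^jq^\xi .
\end{equation}
As $A=\nu+1$, we may expand $(\eta+\xi)^\nu$ in \eqref{whit} and continue in $B$. Comparing with \eqref{delta} for $\kappa=k-2\nu-\frac12$, where $1-\kappa-\nu=B$, we get
\[
\K(z,s)=(-1)^{k/2}\frac{2^{k-1}\pi^{\nu+1}}{\nu!}\sum_{t^2\leq4m}L^M(u,t^2-4m)\,q^{t^2/4}\,\delta_\kappa^\nu q^\xi .
\]
This is a nearly holomorphic form of degree at most $\nu<k/2$. By \cite[Lemmas 6 and 7]{Shi}, it is the sum of a form $\K_0\in M_k(M)$ and of $\delta_{k-2}$ of a form of degree less than $\nu$, and $[\K,g]=[\K_0,g]$. The linear map
\[
\Hol:\ Y^jq^m\longmapsto\frac{m^jq^m}{(k-2)(k-3)\cdots(k-1-j)}\qquad(0\leq j\leq\nu)
\]
kills $\delta_{k-2}(Y^jq^m)=(mY^j-(k-2-j)Y^{j+1})q^m$ for $j<\nu$. Hence $\K_0=\Hol(\K)$. By the Leibniz rule, and then \eqref{delta} in weight $\frac12$,
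\[
\Hol(q^{t^2/4}\delta_\kappa^\nu q^\xi)=(-1)^\nu\Hol(q^\xi\,\delta_{1/2}^\nu q^{t^2/4})=(-4)^{-\nu}\sum_{j=0}^\nu\beta_j(k,s)t^{2\nu-2j}m^jq^m .
\]
Therefore $\K_0=(-1)^{k/2+\nu}2^{k-s}\pi^{\nu+1}\Phi^M_{k,s}/\nu!$. We conclude by \eqref{unfold} and the identity $\nu!\,\G(s/2)=2^{1-s}\sqrt\pi\,\G(s)$.
\end{proof}

\section{Coleman families and limits of Fourier coefficients}
Here we prove a criterion for the coefficient of $f_k$ in a collection of classical forms to vary analytically. We work over a large finite extension $K$ of $\Q_p$, and $\A(\U)$ is the Tate algebra of $\U$. For a $q$-series $g$ we put $|g|_p=\sup_m|a_m(g)|_p$. From now on the constants $C$ do not depend on $k$, $s$, $m$, $n$ or $g$.

\subsection{The family through $f$}
Let $\E\equiv1\pmod p$ be the Eisenstein series of level one and weight $2(p-1)$; it lifts the square of the Hasse invariant. Let $X(v)\subset X_0(N)$ be the locus where the Hasse invariant has valuation at most $v$. Forms of level $Np$ restrict to $X(v)$ by means of the canonical subgroup. For a form $g$ of weight $k=k_0+2(p-1)j$ on $X(v)$ we put
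\[
\|g\|_v=\sup_{X(v)}|g/\E^j|_p .
\]
Division by $\E^j$ identifies these forms with a Banach space $\mathcal B_v$ which is independent of $k$. We fix a small rational $v>0$ and use the following standard facts.
\begin{itemize}
\item[(a)] For $0<v'\leq v$ we have $\|U_pg\|_{v'}\leq p\|g\|_{v'/p}$. Indeed, $(U_pg)/\E^j=U_p(g/\E(pz)^j)$, and $\E(pz)/\E(z)$ has absolute value $1$ on $X(v)$. Moreover $pU_p$ is a sum of pull-backs along isogenies whose targets lie in $X(v'/p)$ \cite[\S\S3.10--3.11]{Kat}.
\item[(b)] After shrinking, the weight $k$ Hecke operators on $\mathcal B_v$ are analytic in $k\in\U$, and $U_p$ is compact. The projector $\Pra$ onto the part of slope at most $\alpha$ is also analytic in $k$. It commutes with the Hecke operators, and its image is finite free over $\A(\U)$ \cite[\S\S A4--A5, B3, B5]{Col97}.
\item[(c)] In integral weight $k>\alpha+1$, the part of slope at most $\alpha$ is contained in $M_k(Np)$ \cite{Col96}.
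\end{itemize}
By (c) and multiplicity one, there is a $\Z$-linear combination $T$ of the $T_\ell$, $\ell\nmid Np$, whose eigenvalue on $f$ is a simple root of its characteristic polynomial on the image of $\Pra$ in weight $k_0$. After shrinking, Hensel's lemma factors the characteristic polynomial over $\A(\U)$ as $(X-\vartheta)P(X)$, with $P(\vartheta)$ a unit. We put
\[
Q=P(T)/P(\vartheta)=\sum_dc_d(k)T_d,\qquad\PrF=Q\,\Pra .
\]
The sum is finite, the $d$ are prime to $Np$, and $c_d\in\A(\U)$. The operator $\PrF$ is a Hecke-equivariant projector of rank one. Its image is spanned by the Coleman family $f_k$, normalized by $a_1(f_k)=1$. We define a linear form $\phi_k$ by $\PrF\,g=\phi_k(g)f_k$.

We shrink so that $|\lambda(k)|_p=p^{-\alpha}$ on $\U$, and so that $a_\ell(f_k)\neq1+\ell^{k-1}$ on $\U$ for some $\ell\nmid Np$. For classical $k$ the form $f_k$ is then a classical cusp form. It is new at $N$, because its $T$-eigenvalue is simple. If $k>k_0$ it is old at $p$, because $\alpha\neq k/2-1$. Comparing Euler factors at $p$, we obtain in all cases
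\begin{equation}\label{DE2}
D(s,f_k)=E_2(k,s)L(s,\Sym(f_k^\circ)).
\end{equation}

\subsection{Approximation of the projector}
For any $q$-series $g$ we define
\[
\phi_{k,n}(g)=\lambda(k)^{-n}\sum_dc_d(k)\,a_{dp^n}(g).
\]
If $g$ is a form of weight $k$, this is $a_1(Q\lambda(k)^{-n}U_p^ng)$.

\begin{prop}\label{Papprox}
After shrinking, there is $\rho\in[1/p,1)$ such that for all classical $k$:
\begin{itemize}
\item[i)] if $g\in M_k(Np)$, then $\lim_n\phi_{k,n}(g)=\phi_k(g)=[g,f_k]/[f_k,f_k]$;
\item[ii)] if $g\in M_k(N)$, then $|\phi_{k,n}(g)-\phi_k(g)|_p\leq Ck^C\rho^n|g|_p$ for all $n\geq1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $R_k=\lambda(k)^{-1}U_p(1-\Pra)$, acting on $\mathcal B_v$. The operator $R_{k_0}$ is compact and its eigenvalues have absolute value less than $1$, so one of its powers has norm less than $1$ \cite{Ser62}. By (b) this remains true, uniformly in $k$, after shrinking. Since $Q\lambda(k)^{-n}U_p^n-\PrF=QR_k^n$, we obtain
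\begin{equation}\label{gap}
\|Q\lambda(k)^{-n}U_p^n-\PrF\|\leq C\rho^n\qquad(n\geq1).
\end{equation}
This gives the limit in i). It also shows that on the finite-dimensional space $M_k(Np)$ the projector $\PrF$ lies in the Hecke algebra, and is therefore self-adjoint. Hence $[g,f_k]=[\PrF\,g,f_k]=\phi_k(g)[f_k,f_k]$. Taking $g=f_k^c|_kW_{Np}$ shows that $[f_k,f_k]\neq0$.

For ii), assume $|g|_p=1$. As $p\nmid N$, the $q$-expansion principle shows that $g$ is bounded by $1$ on the whole of $X_0(N)$. Since $|\E|_p\geq p^{-2v'}$ on $X(v')$, we have $\|g\|_{v'}\leq p^{kv'}$ for $v'\leq v$. Choose $b$ with $k\leq p^b<pk$, and put $g'=\lambda(k)^{-b}U_p^bg$. Applying (a) $b$ times gives
\[
\|g'\|_v\leq p^{(\alpha+1)b}\|g\|_{v/p^b}\leq p^{v}(pk)^{\alpha+1}.
\]
We have $\phi_k(g')=\phi_k(g)$ and $\rho^{-b}\leq Ck^C$. If $n>b$, then $\phi_{k,n}(g)=\phi_{k,n-b}(g')$, and ii) follows from \eqref{gap} applied to $g'$. If $n\leq b$, each of $|\phi_{k,n}(g)|_p$, $|\phi_k(g')|_p$ and $\rho^{-n}$ is at most $Ck^C$, and ii) holds as well.
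\end{proof}

\subsection{A convergence criterion}
For $x\in\Z_{\geq0}^r$ we write $|x|=x_1+\dots+x_r$.

\begin{lemma}\label{Lmahler}
Let $\psi_n\in K\langle X_1,\dots,X_r\rangle$, $n\geq1$, have Gauss norm at most $C^n$. Suppose that, for some $\rho<1$, we have $|\psi_n(x)|_p\leq C|x|^C\rho^n$ for all $x\in\Z^r_{\geq n}$. Then for $h$ large, $\psi_n$ tends to $0$ uniformly on the polydisc $|X_1|_p,\dots,|X_r|_p\leq p^{-h}$ of $\C_p^r$.
\end{lemma}

\begin{proof}
Choose $0<\epsilon<1$ with $\rho_1:=\rho^{1-\epsilon}C^\epsilon<1$, and then $h$ with $p^{-h}<\epsilon/p$. Translation by $x_n=(p^hn,\dots,p^hn)$ preserves the small polydisc. In multi-index notation, the polynomials $i!\binom Xi$ form an orthonormal basis of the Tate algebra. Hence
\[
\psi_n(x_n+X)=\sum_ia_i\binom Xi,\qquad|a_i|_p\leq C^n|i!|_p\leq C^np^{\,r-|i|/p}.
\]
On the other hand, $a_i$ is an iterated difference, so it is a $\Z$-linear combination of the values $\psi_n(x_n+j)$ with $0\leq j\leq i$. Thus $|a_i|_p\leq C(rp^hn+|i|)^C\rho^n$.

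In one variable we have $\binom Xi=\pm\frac Xi\prod_{0<a<i}(1-X/a)$, and
\[
\sum_{a=1}^i\max(0,v_p(a)-h)=\sum_{l>h}\lfloor i/p^l\rfloor\leq i/p^h .
\]
So in $r$ variables $|\binom Xi|_p\leq p^{|i|/p^h}$ on the small polydisc. We raise the first bound for $a_i$ to the power $\epsilon$ and the second to the power $1-\epsilon$, and multiply. On the small polydisc this gives
\[
\Big|a_i\binom Xi\Big|_p\leq Cp^r\,(rp^hn+|i|)^C\,\rho_1^n\,p^{-|i|(\epsilon/p-p^{-h})}.
\]
The right side tends to $0$ as $n\to\infty$, uniformly in $i$.
\end{proof}

In the next statement $\D'$ is either $\D$, with the $r=2$ coordinates \eqref{coord}, or the line $s=s_0$ in $\D$, with the single coordinate $X_2$ and $r=1$.

\begin{theo}\label{Tcrit}
Let $G=\sum_{m\geq0}b_mq^m$, where the $b_m$ are analytic functions on $\D'$ of bounded norm. Suppose that for each point $x\in\Z_{\geq1}^r$, of weight $k$, there is $g_x\in M_k(N)$ such that
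\begin{equation}\label{hyp}
|a_m(g_x)-b_m(x)|_p\leq Ck\,\max\big(|m|_p,\ p^{-\min_ix_i}\big)^{\alpha+1}\qquad(m\geq0).
\end{equation}
Then, after shrinking, $\phi_{k,n}(G)$ converges uniformly to an analytic function on $\D'$.
\end{theo}

\begin{proof}
The function $\psi_n=\phi_{k,n+1}(G)-\phi_{k,n}(G)$ is analytic on $\D'$, of norm at most $Cp^{\alpha n}$. Let $x\in\Z^r_{\geq n}$. By \eqref{hyp}, replacing $G(x)$ by $g_x$ changes $\psi_n(x)$ by at most
\[
Ck\,p^{\alpha n}p^{-(\alpha+1)n}\leq Ck\rho^n.
\]
Also $|g_x|_p\leq Ck$. Proposition \ref{Papprox} ii) now gives $|\psi_n(x)|_p\leq Ck^C\rho^n$, where $k=k_0+w|x|$. By Lemma \ref{Lmahler}, $\psi_n\to0$ on a smaller polydisc. So $\phi_{k,n}(G)$ is a Cauchy sequence in the Tate algebra of that polydisc.
\end{proof}

\section{Construction of the two $p$-adic $L$-functions}
We now prove Theorem \ref{Tinterp}. We first compute the coefficient of $f_k$ in the kernel, and then apply Theorem \ref{Tcrit} to two truncations of \eqref{Phi}.

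\begin{lemma}\label{Lvalue}
At every classical point, $\phi_k(\Phi^{Np}_{k,s})=-\mu(N)E_2(k,s)\Lambda(k,s)$.
\end{lemma}

\begin{proof}
As $4\mid w$, we have $(-1)^{(k+s-1)/2}=-1$. By Propositions \ref{Pkernel} and \ref{Papprox} i) and by \eqref{DE2}, it is enough to show that
\begin{equation}\label{period}
[f_k,f_k]=\mu(N)(Np)^{1-k/2}a_{Np}(f_k)\,S(k)\,\langle f_k^\circ,f_k^\circ\rangle .
\end{equation}
The newform $g=f_k^\circ$ has real coefficients, and its Atkin--Lehner eigenvalue at a prime $\ell$ dividing its level is $-\ell^{1-k/2}a_\ell(g)$. This settles the case $k=k_0$.

Let $k>k_0$. Put $\varepsilon=\mu(N)N^{1-k/2}a_N(g)$, $g'=p^{k/2}g(pz)$ and $b=p^{k/2-1}/\lambda(k)$. Then $f_k=g-bg'$, and $W_{Np}$ sends $g$ to $\varepsilon g'$ and $g'$ to $\varepsilon g$. At level $Np$, both $g$ and $g'$ have square norm $(p+1)\langle g,g\rangle_N$. Taking the trace to level $N$ gives
\[
\langle g',g\rangle_{Np}=p^{1-k/2}a_p(g)\langle g,g\rangle_N=(b^{-1}+pb)\langle g,g\rangle_N .
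\]
Therefore
\[
\frac{[f_k,f_k]}{\langle g,g\rangle_N}=\varepsilon\big((1+b^2)(b^{-1}+pb)-2(p+1)b\big)=\varepsilon b^{-1}(1-b^2)(1-pb^2),
\]
which is \eqref{period}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tinterp}]
Uniqueness holds because $\Z_{\geq0}$ is dense in $\Z_p$. For existence, put $u=s-k+1=-wX_2$ and
\begin{align*}
G(k,s)&=\sum_{m\geq0}q^m\sum_{t^2\leq4m,\ p\nmid t}\ \sum_{j=0}^{\alpha}\beta_j(k,s)\,t^{s-1-2j}m^j\,L^{Np}(u,t^2-4m),\\
G^*(k)&=\sum_{m\geq0}q^m\sum_{t^2\leq4m}\ \sum_{j=0}^{\alpha}\beta_j(k,s_0)\,t^{s_0-1-2j}m^j\,L^{Np}(k_0-k,t^2-4m).
\end{align*}
As $s_0=2\alpha+1$, we have $G^*(k)=\Phi^{Np}_{k,s_0}$ for classical $k$.

\emph{The coefficients are analytic and bounded.} For $j\leq\alpha\leq k_0-2$ we have $\binom{k_0-2}{j}\neq0$, so $\beta_j$ is analytic on $\D$ after shrinking. If $a$ is prime to $p$, then $a^{wX}\in\Z_p\langle X\rangle$. This takes care of the powers of $t$ in $G$, of the finite sum in \eqref{zag}, and of the Euler factors at $N$.

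There remain $L^{p}(u,\chi_D)$, for $D<0$, and $\zeta^{p}(2u-1)$. These are values of the Kubota--Leopoldt functions of $\chi_D\omega$ and $\omega^2$, where $\omega$ is the Teichm\"uller character. Such a function of $z$ is a power series in $(1+p)^z-1$ with integral coefficients, divided by $1-(1+p)^{1-z}$ if the character is trivial \cite[Theorem 7.10]{Was}. For $z=u$ and $z=2u-1$ this denominator has absolute value $1/p$ on $\D$. So for every $\Delta\leq0$ the function $L^{Np}(u,\Delta)$ is analytic on $\D$, of norm at most $p$.

\emph{Condition \eqref{hyp} holds.} We may assume $w\geq\alpha+1$. For $x\in\Z_{\geq1}^2$ we take $g_x=\Phi^N_{k,s}$, which lies in $M_k(N)$ because $s<k-1$. A power of $p$ dividing $\binom{k-2}{j}$ is at most $k$, so $|\beta_j(k,s)|_p\leq k$ for all $j\leq\nu$. By \eqref{zag} and the formula for $\Delta=0$, the value $L^N(u,\Delta)$ is $L^{Np}(u,\Delta)$ times a number congruent to $1$ modulo $p^{wx_2}$. We pass from $a_m(g_x)$ to $a_m(G(k,s))$ in three steps:
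\begin{itemize}
\item dropping the terms with $j>\alpha$ makes an error of at most $pk\,|m|_p^{\alpha+1}$;
\item replacing $L^N$ by $L^{Np}$ makes an error of at most $pk\,p^{-wx_2}$;
\item dropping the remaining terms with $p\mid t$ makes an error of at most $pk\,p^{-wx_1}$, since $s-1-2j\geq wx_1$ for $j\leq\alpha$.
\end{itemize}
This proves \eqref{hyp} for $G$. For $G^*$ we take $g_x=\Phi^N_{k,s_0}$, and only the second step occurs. By Theorem \ref{Tcrit}, after shrinking we have analytic functions
\[
L_p(k,s)=-\mu(N)\lim_n\phi_{k,n}(G(k,s)),\qquad L_p^*(k)=-\mu(N)\lim_n\phi_{k,n}(G^*(k)).
\]

\emph{Values at classical points.} The formula for $L_p^*$ follows from Proposition \ref{Papprox} i) and Lemma \ref{Lvalue}. For $L_p$, fix a classical point and write $\Phi=\Phi^{Np}_{k,s}$. We have $L^{Np}(u,p^2\Delta)=L^{Np}(u,\Delta)$. So if $p^2\mid m$, the terms of $a_m(\Phi)$ with $p\mid t$ add up to $p^{s-1}a_{m/p^2}(\Phi)$. Hence
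\[
\big|a_m(G(k,s))-a_m(\Phi)+p^{s-1}a_{m/p^2}(\Phi)\big|_p\leq pk\,|m|_p^{\alpha+1}.
\]
It follows that $\phi_{k,n}(G(k,s))$ differs from $\phi_{k,n}(\Phi)-p^{s-1}\lambda(k)^{-2}\phi_{k,n-2}(\Phi)$ by at most $Ckp^{-n}$. By Proposition \ref{Papprox} i) its limit is $E_1(k,s)\phi_k(\Phi)$, and Lemma \ref{Lvalue} completes the proof.
\end{proof}

\section{The formula for the derivative}
It remains to apply the method of \cite{GS}. On the Galois side we use the same result as \cite{Ros}, with the same sign convention.

\begin{theo}[Benois \cite{Ben10}, Mok \cite{Mok}]\label{TLinv}
We have $\Ll(f)=-2\lambda'(k_0)/\lambda(k_0)$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{Tmain}]
For classical $k>k_0$ we have $E_2(k,k-1)=0$. So Theorem \ref{Tinterp} gives
\[
L_p(k,k-1)=0,\qquad L_p(k,s_0)=\big(1-\lambda(k)^{-2}p^{k_0-2}\big)L_p^*(k)
\]
for infinitely many $k\in\U$, and hence on all of $\U$. We differentiate both identities at $k_0$ and use $\lambda(k_0)^2=p^{k_0-2}$:
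\[
\frac{\partial L_p}{\partial s}(k_0,s_0)=-\frac{\partial L_p}{\partial k}(k_0,s_0)=-2\,\frac{\lambda'(k_0)}{\lambda(k_0)}\,L_p^*(k_0).
\]
Since $L_p^*(k_0)=\Lambda(k_0,s_0)$, Theorem \ref{TLinv} gives the result.
\end{proof}

\section{Comparison with Rosso's $p$-adic $L$-function}\label{Scomp}
We finally check that Theorem \ref{Tmain} is the statement of \cite[Theorem 1.3]{Ros}. Let $L_p^{\mathrm R}(k,s)$ be the two-variable function considered there, for the character $\xi=\omega^{2-k_0}$, with $s$ normalized as in the introduction of that paper. By definition, $L_p(s,\Sym(f),\omega^{2-k_0})=L_p^{\mathrm R}(k_0,s)$.

We use only the property which characterizes $L_p^{\mathrm R}$. It is meromorphic on $\D$, and at the classical points with $k>k_0$, where the twisting character is trivial, its value is
\[
\varepsilon(k,s)\,E_1(k,s)E_2(k,s)\Lambda(k,s),\qquad
\varepsilon(k,s)=\frac{2^{-s-1/2}N^{-k/2}{D'}^{(s-1)/2}}{W'(f_k)} .
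\]
Here $D'$ is a fixed integer prime to $p$, and $W'(f_k)=\mu(N)N^{1-k/2}a_N(f_k)=\pm1$ is the eigenvalue of $W_N$. As $2p(p-1)\mid w$, the factor $\varepsilon$ extends to an invertible analytic function on $\D$. By density, $L_p^{\mathrm R}=\varepsilon L_p$ on $\D$. Since $L_p(k_0,s_0)=0$, Theorem \ref{Tmain} becomes
\[
\lim_{s\to k_0-1}\frac{L_p(s,\Sym(f),\omega^{2-k_0})}{s-k_0+1}=\Ll(f)\cdot\varepsilon(k_0,s_0)\Lambda(k_0,s_0),
\]
and $\varepsilon(k_0,s_0)\Lambda(k_0,s_0)$ is $L(k_0-1,\Sym(f))$ divided by the period of \cite{Ros}.

One sign deserves a comment. In \cite[\S4.3]{Ros} the factor $S$ is printed as $(-1)^k$ when the form is new at $p$. The period by which the construction there actually divides, for all weights and twists, is $[f_k,f_k]$. By \eqref{period}, with $W'$ as above, this corresponds to $S(k_0)=-1$, which is the value we have used. The same factor enters the interpolation formula and the derivative formula, so the content of Conjecture \ref{conj} is unaffected.

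\end{document}
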